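# A Borg–Levinson theorem on boundary sets of positive capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the recovery of a compact Riemannian manifold, a potential and a Robin coefficient from the response of the eigenvalues to changes of the impedance on a boundary set $\Sigma$. Kurylev, Lassas and Weder solved this problem for open $\Sigma$, using all eigenvalues. We show that $\Sigma$ may be any Borel set of positive capacity, which is optimal. On every such set, the eigenvalues and their first derivatives suffice whatever the multiplicities. A single eigenvalue of unknown index, given as a function of the impedance, also suffices. When the whole boundary is available and the dimension is at least three, the lowest eigenvalue and its first three derivatives suffice, while two derivatives never do.*

## 1. Introduction

Borg [3] and Levinson [15] proved that a Sturm–Liouville operator is determined by its spectra for two boundary conditions which differ at one endpoint. In higher dimensions their names usually refer to a problem with richer data, namely the eigenvalues and the boundary traces of the eigenfunctions. That problem was solved for domains in [1, 16, 18], for manifolds in [2], and for traces on an open part of the boundary in [9]; see also [10]. Recent results for Robin operators, such as [6], likewise use traces. Wang, Wyman and Xi [25] use absolute values of eigenfunctions on the whole manifold and assume a simple spectrum.

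Kurylev, Lassas and Weder [12] returned to data consisting of eigenvalues alone, and theirs is the closest earlier result. They vary the impedance on a connected open set $\Sigma$ of the boundary. Their Theorem 1.3 determines the manifold and the operator from either of the following:

- all eigenvalues and their first derivatives at one impedance, provided the spectrum is simple;
- all eigenvalues for all nearby impedances.

Constant changes of the impedance on the whole boundary do not suffice [8].

In this paper $(\Omega,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary. Given real $q\in C^\infty(\Omega)$ and $\omega_0\in C^\infty(\partial\Omega)$, let $A=-\Delta+q$ with the condition $\partial_\nu u+\omega_0u=0$, where $\nu$ is the exterior normal. We work with real functions. The quadratic form of $A$ is
$$Q(u)=\int_\Omega(|\nabla u|^2+qu^2)\,dV+\int_{\partial\Omega}\omega_0u^2\,dS .$$
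Two such operators $A,\tilde A$ are *isomorphic* if there is an isometry $F:\Omega\to\tilde\Omega$ with $q=\tilde q\circ F$ and $\omega_0=\tilde\omega_0\circ F$.

**Definition 1.1.** Let $\Sigma\subset\partial\Omega$ be a Borel set. A nonzero finite positive Borel measure $\mu$ on $\Sigma$ is *admissible* if restriction of smooth functions extends to a compact operator $T:H^1(\Omega)\to L^2(\mu)$. For a bounded Borel function $f$ on $\Sigma$, let $A^f$ be the operator with form
$$Q(u)+\int_\Sigma f\,(Tu)^2\,d\mu,\qquad u\in H^1(\Omega),$$
and let $\lambda_1(f)\le\lambda_2(f)\le\dots$ be its eigenvalues.

Let $X$ be a Fréchet space of bounded Borel functions on $\Sigma$ on which the supremum norm is continuous. We assume that $X$ is *total*: no nonzero finite signed measure on $\Sigma$ annihilates it. The *local spectral data* is the map $X\ni f\mapsto\{\lambda_k(f)\}_{k\ge1}$.

For example, $X$ may consist of all bounded continuous functions. If $\Sigma$ has positive area, then $dS|_\Sigma$ is admissible and $A^f$ has impedance $\omega_0+f$.

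**Problem 1.2.** For which sets $\Sigma$ do these data determine $A$, and how much of the data is needed?

Consider a second operator $\tilde A$ with an admissible measure $\tilde\mu$ on $\tilde\Sigma\subset\partial\tilde\Omega$. We identify functions and measures on the two sets by a Borel isomorphism $\iota:\Sigma\to\tilde\Sigma$. We assume neither that $\iota$ is continuous, nor that $\mu$ and $\tilde\mu$ are related, nor that the dimensions agree.

**Theorem 1.3.**

*a. Suppose that $\lambda_k(tf)-\tilde\lambda_k(tf)=o(t)$ as $t\downarrow0$, for every $k$ and every $f\in X$. Then $A$ and $\tilde A$ are isomorphic, and $\mu=\tilde\mu$.*

*b. Suppose that $A^f$ and $\tilde A^f$ have at least one common eigenvalue for every $f$ in a non-meagre subset of $X$. Then the same conclusions hold, and the isometry can be chosen equal to $\iota$ almost everywhere on $\Sigma$.*

Thus either the two spectra coincide for all $f$, or they are disjoint for generic $f$. In particular, any one function $\lambda_k$, known on any nonempty open subset of $X$, determines $(\Omega,g,q,\omega_0)$ even if $k$ is unknown. Both parts of [12, Theorem 1.3] follow by taking for $\Sigma$ a small coordinate ball, for $\mu,\tilde\mu$ the area measures, and for $X$ the smooth functions supported in $\overline\Sigma$.

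Recall that $\Sigma$ has *positive capacity* if it carries a nonzero finite positive measure of finite energy for the kernel $d(x,y)^{2-n}$, or $|\log d(x,y)|$ when $n=2$.

**Theorem 1.4.**

*a. A Borel set $\Sigma\subset\partial\Omega$ carries an admissible measure if and only if it has positive capacity.*

*b. For every $n\ge2$ there are non-isomorphic operators $A,\tilde A$, isometric $(n-2)$-dimensional submanifolds $\Sigma,\tilde\Sigma$ of the boundaries, and orthonormal eigenbases such that $\lambda_k=\tilde\lambda_k$ and $\phi_k|_\Sigma=\tilde\phi_k|_{\tilde\Sigma}$ for all $k$.*

By Frostman's lemma, Theorem 1.3 therefore applies to every Borel set of Hausdorff dimension greater than $n-2$. An example is a middle-thirds Cantor set on the boundary of a surface. In dimension $n-2$, even the traces of all eigenfunctions can be insufficient.

Our last result says how many derivatives of a single eigenvalue are needed.

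**Theorem 1.5.** *Let both manifolds have dimension $n\ge3$, let $\iota:\partial\Omega\to\partial\tilde\Omega$ be a diffeomorphism, and let $\mu,\tilde\mu$ be the area measures. If*
$$\lambda_1(tf)-\tilde\lambda_1(tf)=O(t^4)\quad\text{as }t\to0,\qquad f\in C^\infty(\partial\Omega),$$
*then $A$ and $\tilde A$ are isomorphic. For every $A$ there is a non-isomorphic $\tilde A$ for which these differences are $O(t^3)$.*

Theorem 1.5 rests on the preprint [5], which extends the solution [19] of the anisotropic Calderón problem. We do not prove it for proper subsets of the boundary. Theorems 1.3 and 1.4 are independent of these preprints.

## 2. Boundary behavior of eigenfunctions and waves

A smooth function is *flat* at a point if its Taylor series there vanishes. Otherwise its *leading term* is its first nonzero homogeneous Taylor polynomial.

We call $z\in K\subset\partial\Omega$ a *full point* of $K$ if, in a chart, every unit vector of $\mathbb R^{n-1}$ is a limit of vectors $(z_i-z)/|z_i-z|$ with $z_i\in K\setminus\{z\}$ and $z_i\to z$. A smooth function on $\partial\Omega$ which vanishes on $K$ near a full point is flat there, since its leading term would vanish on the unit sphere.

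**Lemma 2.1.** *If $\mu$ is admissible and $K\subset\partial\Omega$ is compact, then $\mu$-almost every point of $K$ is full.*

**Proof.** We use the classical argument on contingents [20, Ch. IX]. Suppose that $z\in K$ is not full. Then there are a vector $e$ in a fixed countable dense subset of the unit sphere and a rational $\delta\in(0,1)$ such that
$$(y-z)\cdot e\le(1-\delta)|y-z|\qquad\text{for }y\in K,\ |y-z|<\delta .$$
Two such points $z,z'$ with the same $e,\delta$ and with $|z-z'|<\delta$ satisfy $|(z-z')\cdot e|\le(1-\delta)|z-z'|$. Hence the points which are not full lie in countably many compact pieces $L$ of $(n-2)$-dimensional Lipschitz graphs. For $n=2$ these are points.

The $r$-neighborhood of $L$ in $\Omega$ has volume $O(r^2)$. The Lipschitz functions
$$\chi_\varepsilon=\min\Big\{1,\frac{\log_+(\varepsilon/d(\cdot,L))}{\log(1/\varepsilon)}\Big\}$$
therefore satisfy $\|\chi_\varepsilon\|_{H^1}^2=O(1/\log(1/\varepsilon))$, and they equal $1$ near $L$. Thus $\mu(L)\le\|T\chi_\varepsilon\|^2\to0$. ∎

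Put $\mathcal D=\bigcap_mD(A^m)$. By elliptic regularity, $\mathcal D$ consists of the smooth $u$ for which every $A^mu$ satisfies the boundary condition, and eigenfunction expansions of its elements converge in $C^\infty(\Omega)$. The lowest eigenvalue is simple, and we choose its normalized eigenfunction $\phi_1$ positive. It has no zeros, even on $\partial\Omega$.

At $z\in\partial\Omega$ we use orthonormal coordinates $x=(x',x^n)$ on $T_z\Omega$, with $x^n$ along the inward normal. Let $\Delta_0$ be the Euclidean Laplacian. Since $\partial_n^{2m}=(\Delta_0-\Delta_{x'})^m$, every polynomial $P$ satisfies
$$\Delta_0^mP|_{x^n=0}=0\ \text{ for all }m\ge0\quad\Longrightarrow\quad P\text{ is odd in }x^n.\tag{2.1}$$

**Lemma 2.2.** *Let $z\in\partial\Omega$.*

*(i) Every smooth function on $\partial\Omega$ is the boundary value of an element of $\mathcal D$, and $\mathcal D$ separates the points of $\Omega$.*

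*(ii) The leading terms at $z$ of elements of $\mathcal D$ are exactly the nonzero homogeneous polynomials which are even in $x^n$.*

*(iii) If $u\in\mathcal D$ and every $A^mu|_{\partial\Omega}$, $m\geq0$, is flat at $z$, then $u$ is flat at $z$.*

**Proof.** In boundary normal coordinates, the boundary condition for $A^mu$ expresses $\partial_n^{2m+1}u|_{\partial\Omega}$ through tangential derivatives of lower normal derivatives. By Borel's lemma, the normal derivatives of even order of an element of $\mathcal D$ can therefore be prescribed arbitrarily. As $\mathcal D$ contains all interior test functions, (i) follows.

Let $u\in\mathcal D$ have leading term $P$ of degree $d$. The Taylor series of $A^mu$ equals $(-\Delta_0)^mP$ up to terms of degree greater than $d-2m$. The boundary conditions give $\Delta_0^m\partial_nP|_{x^n=0}=0$ for all $m$, so $P$ is even by (2.1). Under the assumption of (iii), $P$ would also be odd. This proves (iii).

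Conversely, let $P\neq0$ be homogeneous and even. Choose $u\in\mathcal D$ whose even normal derivatives agree with those of $P$ near $z$. The even part of its Taylor series is $P$. Its leading term is even, and so equals $P$. ∎

We need two known results.

*Tataru's theorem* ([23]; see [10, Ch. 3]). If a smooth solution of $(\partial_t^2-\Delta+q)w=0$ vanishes on $(-s,s)\times V$, with $V\subset\Omega$ open, then it vanishes wherever $|t|+d(x,V)<s$.

*A Carleman estimate* [7, 17]. Let $\mathcal L$ be a second order uniformly elliptic operator near $0\in\mathbb R^N$, with real Lipschitz leading coefficients and bounded lower order coefficients. There are $R,C>0$ and a weight $\beta$ with $|\xi|/C\le\beta(\xi)\le C|\xi|$ such that
$$\int\big(\tau\beta^{1-2\tau}|\nabla v|^2+\tau^3\beta^{-1-2\tau}|v|^2\big)\,d\xi\le C\int\beta^{2-2\tau}|\mathcal Lv|^2\,d\xi\tag{2.2}$$
for all $\tau\ge C$ and all $v\in H^2$ compactly supported in $\{0<|\xi|<R\}$.

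The local step in the next lemma is Lebeau's strong uniqueness theorem [14], whose Robin version is due to Sincich and Vessella [21]. We include a proof along the lines of [21, 24].

**Lemma 2.3.** *Let $z\in\Omega$, $s>0$, $u\in\mathcal D$ and $w(t)=\cos(t\sqrt A)u$. Then $u=0$ on the ball $B(z,s)$ if and only if $w(t)$ is flat at $z$ for all $|t|<s$.*

**Proof.** Necessity follows from finite speed of propagation. For sufficiency, fix $0<\delta<s$ and $|t_0|<s-\delta$. Let $p_k(\zeta)=c_k(1-\zeta^2/\delta^2)^k$ be normalized by $\int_{-\delta}^\delta p_k=1$, so that $c_k=O(\sqrt k)$. Define the complex function
$$v_k(x,y)=\int_{-\delta}^\delta w(t_0+t,x)\,p_k(t+iy)\,dt,\qquad|y|\le1 .$$
Then $v_k(\cdot,0)\to w(t_0)$ uniformly. Two integrations by parts leave only terms at $t=\pm\delta$, and so
$$|(\partial_y^2+\Delta-q)v_k|\le C^k|y|^{k-1},\qquad|v_k|+|\nabla v_k|\le C^k,$$
with $C$ independent of $k$ and $t_0$. Moreover, $v_k$ is flat at $(z,0)$, which we take as the origin of coordinates $\xi=(x,y)$.

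If $z\in\partial\Omega$, divide $v_k$ by $\phi_1$ to obtain the Neumann condition, and reflect it evenly in boundary normal coordinates. The resulting $C^2$ function satisfies the same bounds for an operator $\mathcal L$ as in (2.2).

Apply (2.2) with $\tau=k$ to $\chi v_k$, where $\chi$ is a fixed cutoff equal to $1$ near $0$. Flatness allows us to remove a second cutoff at the origin. The right side is at most $C_1^{2k}$. Hence, for small $r$,
$$\|v_k\|^2_{H^1(|\xi|<r)}\le C_1^{2k}(C_2r)^{2k-1}.$$
If $C_1C_2r<1$, this tends to zero. Taking traces on $y=0$, we find that $w(t_0)=0$ in a neighborhood of $z$ independent of $t_0$. Tataru's theorem gives $u=0$ on $B(z,s-\delta)$, and $\delta$ is arbitrary. ∎

**Corollary 2.4.** *If $\mu$ is admissible, every eigenfunction of $A$ is nonzero $\mu$-almost everywhere.*

**Proof.** Otherwise, by Lemma 2.1, its boundary value is flat at some point. By Lemma 2.2(iii) the eigenfunction itself is flat there. Lemma 2.3 then shows that it vanishes identically. ∎

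## 3. From one boundary point to the manifold

**Theorem 3.1.** *Let $\{\phi_k\}$, $\{\tilde\phi_k\}$ be orthonormal eigenbases of $A,\tilde A$ with the same eigenvalues. Let $\Psi$ be a diffeomorphism between neighborhoods of $z$ in $\partial\Omega$ and of $\tilde z=\Psi(z)$ in $\partial\tilde\Omega$, and let $a>0$ be smooth near $z$. Suppose that $\tilde\phi_k\circ\Psi-a\phi_k$ is flat at $z$ for every $k$.*

*Then $a(z)=1$, and there is an isomorphism $F$ of $A$ and $\tilde A$ with $F(z)=\tilde z$ and $\tilde\phi_k\circ F=\phi_k$ for all $k$.*

Step 1 of the proof is the basic principle of the boundary control method [1, 2]. The continuation in Step 4 follows a familiar scheme; compare [13].

**Proof.** Define a unitary operator by $U\phi_k=\tilde\phi_k$. Then $UA=\tilde AU$ and $U\mathcal D=\tilde{\mathcal D}$. Moreover,
$$(Uu)\circ\Psi-a\,u|_{\partial\Omega}\ \text{ is flat at }z\qquad\text{for all }u\in\mathcal D.\tag{3.1}$$

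*Step 1. Distance functions.* Call a pair $(y,\tilde y)\in\Omega\times\tilde\Omega$ *matched* if each $u\in\mathcal D$ is flat at $y$ exactly when $Uu$ is flat at $\tilde y$. Applying (3.1) to $A^mu$ and using Lemma 2.2(iii), we see that $(z,\tilde z)$ is matched.

For a matched pair, Lemma 2.3 shows that $u\in\mathcal D$ vanishes on $B(y,s)$ exactly when $Uu$ vanishes on $B(\tilde y,s)$. This extends to $u\in L^2$. Indeed, take $\theta\in C_0^\infty(-1,1)$ with integral one. If $u$ vanishes on $B(y,s)$, the functions $\int\theta(t)\cos(\varepsilon t\sqrt A)u\,dt$ belong to $\mathcal D$, vanish on $B(y,s-\varepsilon)$, and converge to $u$.

Consequently, with $r=d(y,\cdot)$ and $\tilde r=\tilde d(\tilde y,\cdot)$,
$$U\,h(r)=h(\tilde r)\,U\qquad\text{for every locally bounded Borel function }h.\tag{3.2}$$

*Step 2. Dilations.* Let $(y,\tilde y)$ be matched. Let $\mathcal C\subset\mathbb R^n$ be the ball $\{|x|<\delta\}$ or the cone $\{|x|<\delta,\ x^n>|x|/2\}$. Suppose that the exponential maps $e,\tilde e$ at $y,\tilde y$, written in orthonormal frames, embed $\mathcal C$ in the interiors and satisfy $r(e(x))=\tilde r(\tilde e(x))=|x|$.

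Write $|g|$ for the determinant of the metric in these coordinates. For $0<\varepsilon\le1$ define isometric maps $J_\varepsilon:L^2(\mathcal C)\to L^2(\Omega)$ by
$$(J_\varepsilon w)(e(x))=\varepsilon^{-n/2}|g(x)|^{-1/4}w(x/\varepsilon),$$
with extension by zero. Define $\tilde J_\varepsilon$ in the same way. We claim that
$$\lim_{\varepsilon\to0}\|UJ_\varepsilon w-\tilde J_\varepsilon w\|=0\quad\text{for all }w\in C_0^\infty(\mathcal C)\tag{3.3}$$
implies
$$e^*g=\tilde e^*\tilde g,\qquad(Uu)\circ\tilde e=u\circ e\quad\text{on }\mathcal C,\quad u\in L^2(\Omega).\tag{3.4}$$

By the Gauss lemma, on $C_0^\infty(e(\mathcal C))$ we have
$$D:=\tfrac14(Ar^2-r^2A)=-|g|^{-1/4}\big(x\cdot\partial_x+\tfrac n2\big)|g|^{1/4}.$$
Thus $\varepsilon\partial_\varepsilon J_\varepsilon w=DJ_\varepsilon w$, and likewise on $\tilde\Omega$. By (3.2) and $UA=\tilde AU$,
$$(UDu,v)=-(Uu,\tilde Dv)$$
for test functions $u$ on $e(\mathcal C)$ and $v$ on $\tilde e(\mathcal C)$. Hence $(UJ_\varepsilon w,\tilde J_\varepsilon w)$ does not depend on $\varepsilon$. By (3.3) it equals $\|w\|^2$, so $UJ_1=\tilde J_1$.

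Taking adjoints gives $|\tilde g|^{1/4}(Uu)\circ\tilde e=|g|^{1/4}u\circ e$. The differential operators $A$ and $\tilde A$ on $\mathcal C$ are therefore conjugate by a positive function. Their principal symbols coincide, and (3.4) follows.

*Step 3. The boundary point.* We verify (3.3) at $(z,\tilde z)$. Extend both manifolds across their boundaries to obtain normal coordinates. For small $\delta$, the cone meets the requirements of Step 2. Put $H=\{|x|<\delta,\ x^n>0\}$.

For $u\in\mathcal D$ with leading term $P$ of degree $d$, set
$$E_\varepsilon u=\varepsilon^{-d-n/2}\,1_{\{r<\varepsilon\delta\}}\,u .$$
Under the norm-preserving rescaling $v\mapsto\varepsilon^{n/2}(|g|^{1/4}v)(\varepsilon\,\cdot)$, the function $J_\varepsilon w$ becomes $w$. By dominated convergence, the rescaled $E_\varepsilon u$ tends to $1_HP$ in $L^2(\mathbb R^n)$.

It follows from (3.2) that the leading term $\tilde P$ of $Uu$ has the same degree and the same $L^2(H)$ norm as $P$. By (3.1),
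$$\tilde P(Lx',0)=a(z)P(x',0),\qquad L=d\Psi_z .$$
We now use Lemma 2.2(ii). The choice $P=1$ gives $a(z)=1$. Choosing $P$ linear in $x'$ shows that $L$ is orthogonal, so we may rotate the frame at $\tilde z$ to make $L=I$. For general $P$, applying (3.1) to $A^mu$ gives $\Delta_0^m(\tilde P-P)|_{x^n=0}=0$ for all $m$. Since $\tilde P-P$ is even, (2.1) yields $\tilde P=P$.

Now let $P$ be any polynomial even in $x^n$. Choose $u_d\in\mathcal D$ whose leading terms are the nonzero homogeneous parts of $P$. By (3.2), $U\sum_dE_\varepsilon u_d=\sum_d\tilde E_\varepsilon Uu_d$. Therefore
$$\limsup_{\varepsilon\to0}\|UJ_\varepsilon w-\tilde J_\varepsilon w\|\le2\|w-P\|_{L^2(H)} .$$
These polynomials are dense in $L^2(H)$, which proves (3.3).

*Step 4. Continuation.* Consider the compact set
$$\{(y,\tilde y):\ (Uu)(\tilde y)=u(y)\text{ for all }u\in\mathcal D\}.$$
By Lemma 2.2(i), it is the graph of a homeomorphism $F$ between compact subsets of $\Omega$ and $\tilde\Omega$. Let $W$ be the set of interior points having a neighborhood which $F$ maps isometrically onto an open subset of the interior of $\tilde\Omega$. This set is open. By Steps 2 and 3 it contains a cone with vertex $z$, and $F(z)=\tilde z$.

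For $y'\in W$ the pair $(y',Fy')$ is matched. Let $y$ be an interior point of $\Omega$ lying in $\overline W$. Distance functions depend continuously on their centers in the supremum norm. Hence $Ur=\tilde rU$, and so (3.2), also holds for $(y,Fy)$. Choose $u\in\mathcal D$ with $u(y)=1$. Then $(Uu)(Fy)=1$ and
$$\int_{B(y,s)}u^2\,dV=\int_{B(Fy,s)}(Uu)^2\,d\tilde V .$$
Thus the ratio of the volumes of these balls tends to $1$ as $s\to0$, and $Fy$ is an interior point.

Choose $\delta$ so that the ball of radius $\delta$ meets the geometric requirements of Step 2 for all centers near $y$ and $Fy$. Take such a center $y'\in W$ with $d(y,y')<\delta$, and use frames related by $dF_{y'}$. Near $y'$ we have $(Uu)\circ F=u$. Since $U$ preserves norms, $UJ_\varepsilon w=\tilde J_\varepsilon w$ for small $\varepsilon$. Now (3.4) gives $y\in W$.

By connectedness, $W$ is the whole interior. The same argument applies to $U^{-1}$. So $F$ is a homeomorphism of $\Omega$ onto $\tilde\Omega$ and an isometry of the interiors. It preserves the hypersurfaces parallel to the boundary and their normal geodesics, and hence is smooth up to the boundary. Finally, $\tilde\phi_k\circ F=\phi_k$, and the formulas
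$$q=\lambda_1+\Delta\phi_1/\phi_1,\qquad\omega_0=-\partial_\nu\phi_1/\phi_1\tag{3.5}$$
show that $F$ is an isomorphism. ∎

Let $\Pi_\lambda(x,y)=\sum_{\lambda_k=\lambda}\phi_k(x)\phi_k(y)$ be the kernel of the spectral projection of $A$ at $\lambda$.

**Corollary 3.2.** *Suppose that $\mu=a^2\tilde\mu$ with a Borel function $a>0$, and that for every real $\lambda$*
$$|\tilde\Pi_\lambda(\iota x,\iota y)|=a(x)a(y)\,|\Pi_\lambda(x,y)|\quad\text{for almost every }(x,y)\in\Sigma^2.\tag{3.6}$$
*Then $\mu=\tilde\mu$, and there is an isomorphism $F$ of $A$ and $\tilde A$. If (3.6) holds without absolute values, $F$ can be chosen equal to $\iota$ almost everywhere.*

**Proof.** By Lusin's theorem, almost all of $\Sigma$ is covered by countably many compact sets $K\subset\Sigma$ on which $\iota$ and $a$ are continuous. Replace each $K$ by the support of $\mu|_K$. Then (3.6) holds everywhere on $K\times K$.

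By Lemma 2.1 and Corollary 2.4, almost every $z\in K$ has the following properties:

- $z$ is a full point of $K$, and $\iota z$ is a full point of $\iota(K)$;
- $\Pi_\lambda(z,z)>0$ for every eigenvalue of $A$, and $\tilde\Pi_\lambda(\iota z,\iota z)>0$ for every eigenvalue of $\tilde A$.

Fix such a $z$. By (3.6), the two spectra coincide as sets. For each eigenvalue $\lambda$, positivity lets us drop the absolute values on $K_\lambda\times K_\lambda$, where $K_\lambda$ is a neighborhood of $z$ in $K$. Thus the two families of vectors
$$\big(a(x)\phi_k(x)\big)_{\lambda_k=\lambda},\qquad\big(\tilde\phi_k(\iota x)\big)_{\tilde\lambda_k=\lambda},\qquad x\in K_\lambda,$$
have the same scalar products. Since $\mu(K_\lambda)>0$, each family spans its Euclidean space by Corollary 2.4. Hence the multiplicities agree. After an orthogonal change of basis in each eigenspace,
$$\tilde\phi_k\circ\iota=a\phi_k\quad\text{on }K_{\lambda_k}.\tag{3.7}$$

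On the boundaries put $v_k=\phi_k/\phi_1$ and $\tilde v_k=\tilde\phi_k/\tilde\phi_1$. By Lemma 2.2(i), their differentials span the respective cotangent spaces. Choose finitely many $\tilde v_k$ forming coordinates $\tilde Y$ at $\iota z$, and let $Y$ consist of the corresponding $v_k$. By (3.7), the smooth map $\Psi=\tilde Y^{-1}\circ Y$ agrees with $\iota$ on $K$ near $z$.

In the same way, $\iota^{-1}|_{\iota(K)}$ has a smooth local extension $\Psi'$. Since $z$ and $\iota z$ are full points, the differentials of $\Psi'\circ\Psi$ and $\Psi\circ\Psi'$ there are identities. So the dimensions agree and $\Psi$ is a local diffeomorphism. The function $\tilde\phi_1\circ\Psi/\phi_1$ extends $a|_K$ smoothly near $z$.

By (3.7) and fullness, Theorem 3.1 applies. It gives $a(z)=1$, and hence $a=1$ almost everywhere. It also gives an isomorphism $F$ with $F(z)=\iota z$ and $\tilde Y\circ F=Y$. In particular $F=\iota$ on a set $K'$ of positive measure.

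Suppose finally that (3.6) holds without absolute values. For almost every $x\in\Sigma$ and almost every $y\in K'$,
$$\tilde\Pi_\lambda(\iota x,Fy)=\Pi_\lambda(x,y)=\tilde\Pi_\lambda(Fx,Fy).$$
By Corollary 2.4, $\tilde\Pi_\lambda(\iota x,\cdot)=\tilde\Pi_\lambda(Fx,\cdot)$ for every $\lambda$. The eigenfunctions separate points, so $\iota x=Fx$. ∎

## 4. Generic behavior of eigenvalues and eigenfunctions

We also regard $A^f=A+T^*fT$ as a map from $H^1$ to its dual. Since $T$ is compact, the perturbation has relative form bound zero. Each $\lambda_k$ is therefore continuous on $X$, and $t\mapsto A^{f+th}$ is a self-adjoint holomorphic family of type (B) with compact resolvent.

By Rellich's theorem [11, Ch. VII, §§3–4], this family has an orthonormal eigenbasis $\psi_i(t)$ with eigenvalues $\ell_i(t)$, all real analytic in $t\in\mathbb R$. The eigenvalue equation shows that the $\psi_i$ are analytic with values in $H^1$. Differentiating it gives
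$$\int h\,T\psi_i(0)\,T\psi_j(0)\,d\mu=\ell_i'(0)\,\delta_{ij}\qquad\text{whenever }\ell_i(0)=\ell_j(0).\tag{4.1}$$

The following lemma adapts an argument of [12, Section 3].

**Lemma 4.1.** *An eigenfunction $\psi$ of $A^f$ satisfies $T\psi\ne0$. For each $k$, every nonempty open set $O\subset X$ has a nonempty open subset on which $\lambda_k$ is simple.*

**Proof.** If $T\psi=0$, then $\psi$ is an eigenfunction of $A$, contrary to Corollary 2.4.

The multiplicity of $\lambda_k$ is upper semicontinuous. It is therefore constant near a point $f\in O$ where it is smallest. The eigenvalue then does not split along any line $f+th$. By (4.1), the form $\int h\,T\psi\,T\psi'\,d\mu$ on its eigenspace is a multiple of the scalar product for every $h\in X$.

If this eigenspace contained orthonormal $\psi,\psi'$, totality would give $T\psi\,T\psi'=0$ and $(T\psi)^2=(T\psi')^2$. This would force $T\psi=0$. ∎

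The operators $A^f$ need not have smooth impedances, so Corollary 2.4 does not apply to them. Analyticity provides a substitute.

**Lemma 4.2.** *Let $\psi(t)$, $t\in\mathbb R$, be an analytic branch of normalized eigenfunctions of $A^{tf}$. Then $T\psi(t)$ has a representative $u(t,x)$ which is real analytic in $t$ for almost every $x$. For almost every $t$, the function $u(t,\cdot)$ is nonzero almost everywhere.*

**Proof.** Locally, $T\psi(t)=\sum u_m(t-t_0)^m$ with $\sum\|u_m\|r^m<\infty$ for some $r>0$. Hence $\sum|u_m(x)|r^m<\infty$ almost everywhere. Cover $\mathbb R$ by countably many such intervals. Outside one null set, the pointwise sums agree at the rational points of all overlaps, and so define $u$.

By Corollary 2.4, $u(0,x)\ne0$ for almost every $x$. For these $x$ the zeros of $u(\cdot,x)$ are isolated. Fubini's theorem completes the proof. ∎

## 5. From eigenvalues to boundary data. Proofs of the main results

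**Proof of Theorem 1.3a.** By continuity, $A$ and $\tilde A$ have the same eigenvalues with multiplicities. Formula (4.1) for the lowest eigenvalue and totality give $\phi_1^2\mu=\tilde\phi_1^2\tilde\mu$. Hence $\mu=a^2\tilde\mu$ with $a>0$.

Fix an eigenvalue $\lambda$. By (4.1), the right derivatives at $t=0$ of those $\lambda_k(tf)$ which start at $\lambda$ are the eigenvalues of the matrix $\big(\int f\phi_k\phi_l\,d\mu\big)_{\lambda_k=\lambda_l=\lambda}$. The sum of their squares is
$$\iint f(x)f(y)\,\Pi_\lambda(x,y)^2\,d\mu(x)\,d\mu(y).$$
This number is the same for both operators. Polarizing and using totality in each variable, we obtain $\Pi_\lambda^2\,\mu\otimes\mu=\tilde\Pi_\lambda^2\,\tilde\mu\otimes\tilde\mu$. This is (3.6), and Corollary 3.2 applies. ∎

**Proof of Theorem 1.3b.** The countably many sets $\{f:\lambda_k(f)=\tilde\lambda_l(f)\}$ are closed, and their union is not meagre. One of them therefore contains a nonempty open set $O$. By Lemma 4.1 we may assume that the common eigenvalue $\lambda(f)$ is simple for both operators on $O$. By (4.1) and totality, its normalized eigenfunctions satisfy
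$$(T\psi^f)^2\mu=(\tilde T\tilde\psi^f)^2\tilde\mu,\qquad f\in O.\tag{5.1}$$

These measures are nonzero, so $\lambda(f)$ is not locally constant. Choose $f_0\in O$ with $\lambda(f_0)\notin\operatorname{spec}A$. Continue both eigenpairs analytically along the line $tf_0$, starting at $t=1$. The eigenvalue branch is nonconstant, since at $t=0$ it belongs to $\operatorname{spec}A$.

Let $u(t,x)$ and $\tilde u(t,x)$ be the traces given by Lemma 4.2. That lemma and (5.1) show that $\mu=a^2\tilde\mu$ with $a>0$. For almost every $x$, the analytic functions $\tilde u(\cdot,x)$ and $a(x)u(\cdot,x)$ have equal squares. Hence $\tilde u=\sigma au$ with a measurable sign $\sigma(x)$ independent of $t$.

Put $S=\sigma aT:H^1(\Omega)\to L^2(\tilde\mu)$, so that $A^f=A+S^*fS$. We compare the meromorphic families of bounded operators
$$N(\lambda)=S(A-\lambda)^{-1}S^*,\qquad\tilde N(\lambda)=\tilde T(\tilde A-\lambda)^{-1}\tilde T^* .$$

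For almost every $t$ near $1$, the function $f=tf_0$ belongs to $O$, the number $\lambda=\lambda(f)$ lies outside the spectra of $A$ and $\tilde A$, and
$$b:=S\psi^f=\tilde T\tilde\psi^f\ne0\quad\text{almost everywhere}.$$
Fix such a $t$. We claim that $N(\lambda)=\tilde N(\lambda)$.

Let $h\in X$ satisfy $\int hb^2\,d\tilde\mu=0$. Denote by a dot the derivative along $f+sh$ at $s=0$. Then $\dot\lambda=0$. Differentiating (5.1) and dividing by $b$ shows that $S\dot\psi=\tilde T\dot{\tilde\psi}=:\dot b$. The eigenvalue equation and its derivative give
$$b=-N(\lambda)fb,\qquad\dot b=-N(\lambda)(hb+f\dot b),$$
and the same identities hold with $\tilde N$. It is thus enough to show that $fb$ and the functions $hb+f\dot b$ span a dense subspace of $L^2(\tilde\mu)$.

Let $w$ be orthogonal to all of them. Since $(w,fb)=0$, the Fredholm alternative gives $v\in H^1$ with $(A^f-\lambda)v=S^*fw$. We also have $(A^f-\lambda)\dot\psi=-S^*hb$. By symmetry, $(w,f\dot b)=-(Sv,hb)$. Therefore
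$$\int hb\,(w-Sv)\,d\tilde\mu=0\quad\text{for all }h\in X\text{ with }\int hb^2\,d\tilde\mu=0 .$$
By totality, $b(w-Sv)=cb^2$ for a constant $c$. Thus $w=Sv'$ with $v'=v+c\psi^f$. Now $(A^f-\lambda)v'=S^*fSv'$, that is, $(A-\lambda)v'=0$. Hence $v'=0$ and $w=0$, which proves the claim.

The claim holds for uncountably many $\lambda$, so $N=\tilde N$ identically. Comparing residues gives, for every real $\lambda$,
$$\tilde\Pi_\lambda(\iota x,\iota y)=\sigma(x)\sigma(y)a(x)a(y)\Pi_\lambda(x,y)\quad\text{almost everywhere}.$$
By Corollary 2.4 every eigenvalue has a nonzero residue, so the lowest eigenvalues agree. Both kernels are positive at that eigenvalue, and so $\sigma(x)\sigma(y)=1$ almost everywhere. Corollary 3.2 completes the proof. ∎

**Proof of Theorem 1.4a.** We may work in a relatively compact part of a boundary chart. Let $G_s$ be the kernel of $(s-\Delta_0)^{-1}$ on $\mathbb R^n$. Near the origin, $G_1$ is comparable to the kernel defining capacity. An admissible measure belongs to $H^{-1}(\mathbb R^n)$, so its $G_1$-energy is finite.

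Conversely, let $\mu\neq0$ have finite energy. It has no atoms, and $G_s\downarrow0$ away from the origin as $s\to\infty$. Hence $\int G_s(x-y)\,d\mu(y)\to0$ almost everywhere. By Egorov's theorem, the convergence is uniform on a compact set $K\subset\Sigma$ with $\mu(K)>0$. Schur's test and duality give
$$\int_Ku^2\,d\mu\le\varepsilon_s\int_{\mathbb R^n}(|\nabla u|^2+su^2)\,dx,\qquad u\in C_0^\infty(\mathbb R^n),$$
with $\varepsilon_s\to0$. Sobolev extension and the Rellich compactness theorem now show that $\mu|_K$ is admissible. ∎

**Proof of Theorem 1.4b.** We use Sunada's method [22] with Gerst's group, in the spirit of the homophonic domains of [4]. Let $G$ be the group of invertible affine maps of $\mathbb Z/8$, and put
$$H=\{x,3x,5x,7x\},\qquad\tilde H=\{x,3x+4,5x+4,7x\},\qquad\kappa=x+4 .$$
Corresponding elements of $H$ and $\tilde H$ are conjugate by translations. The subgroups are not conjugate, since only $H$ has a common fixed point. The involution $\kappa$ is central, lies in neither subgroup, and satisfies $H\langle\kappa\rangle=\tilde H\langle\kappa\rangle$.

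Take a compact planar domain $Y$ with three holes. Let its boundary be smooth except at the ends of a straight side $I$, where it meets straight sides at interior right angles. Choose $q\in C_0^\infty(\operatorname{int}Y)$ with a unique maximum point $p$, such that no nontrivial Euclidean isometry fixing $p$ preserves the germ of $q$.

The group $G$ is generated by $x+1$, $3x$ and $5x$, so $Y$ has a connected regular covering with group $G$. In this covering identify $y$ with $\kappa y$ for all $y$ above $I$. We obtain a smooth flat surface $M$ with boundary, on which $G$ acts isometrically with stabilizers contained in $\langle\kappa\rangle$. Put $\Omega=M/H$ and $\tilde\Omega=M/\tilde H$, with the lifted potential and the Neumann condition.

Their eigenfunctions are the $H$-invariant and $\tilde H$-invariant eigenfunctions on $M$. The character formula for the dimension of the space of invariants shows that the spectra agree. The eigenfunctions which are even under $\kappa$ are the same in both cases, with the same norms. The odd ones vanish at any point $z\in\partial M$ above an endpoint of $I$. This gives the required eigenbases, with $\Sigma,\tilde\Sigma$ the images of $z$.

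An isomorphism would send a point above $p$ to a point above $p$, and would commute with the projections to $Y$ near that point. These projections are locally isometries, followed along $I$ by a fold. By connectedness, the isomorphism would commute with them everywhere. The two coverings of $\operatorname{int}Y$ would then be equivalent, making $H$ and $\tilde H$ conjugate, which is false.

For $n>2$, take products with a flat $(n-2)$-torus. An isomorphism of the products preserves the maximum set of the potential, and hence the parallel distribution tangent to the tori. It would therefore restrict to an isomorphism of the surfaces. ∎

**Proof of Theorem 1.5.** We use two results of Cârstea, Feizmohammadi, Krupchyk and Uhlmann for smooth compact connected manifolds with boundary of dimension $n\ge3$.

1. If a boundary diffeomorphism identifies the Cauchy data $(u|_{\partial\Omega},\partial_\nu u\,dS)$ of the smooth harmonic functions on two such manifolds, it extends to an isometry [5, Corollary 1.2(i)].
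2. Products of pairs of smooth harmonic functions span a dense subspace of $L^2$ [5, Theorem 1.5].

Put $\rho=\phi_1^{-4/(n-2)}$, $\gamma=\rho^{-1}g$ and $dm=\phi_1^2\,dS$. The substitution $u=\phi_1v$ gives
$$Q(u)-\lambda_1\|u\|^2=\int|\nabla v|_\gamma^2\,dV_\gamma,\qquad\|u\|^2=\int v^2\rho\,dV_\gamma,\qquad\int\rho\,dV_\gamma=1 .$$
Let $c_1(f)=\int f\,dm$, and let $w_f$ solve
$$-\Delta_\gamma w_f=c_1(f)\rho,\qquad\partial_{\nu_\gamma}w_f\,dS_\gamma=-f\,dm,\qquad\int w_f\rho\,dV_\gamma=0 .$$
This is the first order correction to the eigenfunction $v=1$. The Rayleigh–Schrödinger formulas give $\lambda_1(tf)=\lambda_1+c_1t+c_2t^2+c_3t^3+O(t^4)$, where
$$c_2(f)=\int fw_f\,dm,\qquad c_3(f)=\int fw_f^2\,dm-c_1(f)\int w_f^2\rho\,dV_\gamma .$$

The coefficient $c_1$ determines $m$. The form $\int hw_f\,dm=-\int\langle\nabla w_h,\nabla w_f\rangle_\gamma\,dV_\gamma$ is symmetric, so $c_2$ determines $w_f|_{\partial\Omega}$ by polarization. Then $c_3$ determines $\int w_f^2\rho\,dV_\gamma$ when $c_1(f)\ne0$, and by continuity for all $f$.

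The smooth $\gamma$-harmonic functions are exactly $w_f+c$ with $c_1(f)=0$ and $c$ constant. By the first quoted result, we may therefore identify $(\tilde\Omega,\tilde\gamma)$ with $(\Omega,\gamma)$, compatibly with $\iota$. Since
$$\int(w_f+c)^2\rho\,dV_\gamma=\int w_f^2\rho\,dV_\gamma+c^2,$$
polarization gives $\int(\rho-\tilde\rho)uv\,dV_\gamma=0$ for all smooth harmonic $u,v$. The second result yields $\rho=\tilde\rho$. This determines $g=\rho\gamma$ and $\phi_1$, and (3.5) determines $q$ and $\omega_0$.

For the last assertion, choose $\psi\in C_0^\infty(\operatorname{int}\Omega)$ such that $\tilde\rho=\rho+\Delta_\gamma\psi$ is positive and
$$\int(|\nabla\psi|_\gamma^2-2\psi\rho)\,dV_\gamma=0,\qquad\max|\nabla\tilde\rho|_\gamma>\max|\nabla\rho|_\gamma .\tag{5.2}$$
To construct it, fix a test function $\psi_1$ with $\int\psi_1\rho\,dV_\gamma=1$. Take a test function $\psi_0$ which is small in $C^2$ but has $\max|\nabla\Delta_\gamma\psi_0|_\gamma$ large. The implicit function theorem gives a small $\tau$ for which $\psi=\psi_0+\tau\psi_1$ satisfies (5.2).

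Define
$$\tilde g=\tilde\rho\gamma,\qquad\tilde\phi_1=\tilde\rho^{(2-n)/4},\qquad\tilde q=\lambda_1+\Delta_{\tilde g}\tilde\phi_1/\tilde\phi_1,\qquad\tilde\omega_0=\omega_0 .$$
Then $\tilde\phi_1$ is the normalized positive eigenfunction of $\tilde A$, and $\tilde m=m$. The equality in (5.2) gives $\int(w_f-c_1(f)\psi)\tilde\rho\,dV_\gamma=0$, so $\tilde w_f=w_f-c_1(f)\psi$. Hence $\lambda_1$, $c_1$ and $c_2$ are unchanged.

An isomorphism would preserve the normalized positive eigenfunctions. It would thus be an isometry of $\gamma$ carrying $\rho$ to $\tilde\rho$, which the inequality in (5.2) excludes. ∎
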